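\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Fact}[Theorem]{Fact}
\newtheorem*{Claim*}{Claim}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Question}[Theorem]{Question}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\B}{\mathcal B}
\newcommand{\Typ}{\operatorname{Typ}}
\newcommand{\acl}{\operatorname{acl}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\ext}{\operatorname{ext}}
\newcommand{\val}{\operatorname{val}}

\title{Tarski's theorem in algebraic groups and in simple theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

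\begin{document}

\begin{abstract}
Chernikov, Hrushovski, Kruckman, Krupi\'nski, Moconja, Pillay and Ramsey asked whether a group which is not definably amenable must have a classical paradoxical decomposition with definable pieces. We show that (i) the answer is yes for every algebraic group over an algebraically closed field, whatever structure is added to it, and (ii) the answer is no for a group definable in a simple theory. The result behind (i) applies to arbitrary actions of groups which are boundedly generated by conjugates of one nilpotent subgroup, such as $SL_n(\Z)$ for $n\geq 3$. The result behind (ii) is that every finitely generated conical commutative monoid occurs inside the equidecomposability monoid of a group in a simple theory.

We also show that the answer becomes yes for every group after passing to a Cartesian power.
\end{abstract}

\maketitle

\section{Introduction and preliminaries}

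The first part of this introduction assumes no model theory. Tarski's theorem says that exactly one of two things happens when a group $G$ acts on a set $S$. Either there is an invariant finitely additive probability measure on the subsets of $S$, or $S$ has a \emph{paradoxical decomposition}: two copies of $S$ can be cut into finitely many pieces, and the pieces translated so as to fit disjointly into one copy. The proof has two halves. The first is a Hahn--Banach argument, showing that if there is no measure then for some $n$ one can fit $n+1$ copies of $S$ into $n$ copies. The second half lowers $n$ to $1$, using a matching theorem for infinite graphs and the axiom of choice.

In many situations only certain subsets of $S$ are available, for instance the definable subsets of a definable group, or the clopen subsets of a Cantor set. The first half of the proof survives such a restriction. The second half does not, and it is the subject of this paper.

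The problem was raised for definable groups in \cite[Section 4.1]{CHK}. That paper gave the first group in a simple theory which is not definably amenable. It is $SL_2(K)$, for $K$ algebraically closed, equipped with a generic colouring which allows four copies of the group to be fitted into three. The authors expected the definable form of Tarski's theorem to be false in general, and considered it likely that in their example the number $3$ cannot be lowered. We confirm the first expectation, even within simple theories, and refute the second. The difference lies in the abstract group. For an algebraic group Tarski's theorem holds for \emph{every} invariant Boolean algebra of sets. For the free group, a simple expansion can be found in which equidecomposability behaves in any finitely described way that is not trivially impossible.

\medskip

We now give the definitions and state the results precisely. Let $G$ act on a nonempty set $S$, and let $\B$ be a $G$-invariant Boolean algebra of subsets of $S$. The main case is that $S=G$ is a group definable in some structure, acting on itself by left translation, and $\B$ consists of the subsets definable with parameters. An invariant finitely additive probability measure on $\B$ is then a left invariant Keisler measure, and $G$ is \emph{definably amenable} if there is one.

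A \emph{cycle} is a function $t:S\to\N$ with finite image, whose level sets belong to $\B$. We identify sets with their indicator functions, so $nS$ is the constant function $n$. The group acts on cycles by $(gt)(x)=t(g^{-1}x)$, and $t\leq t'$ always refers to the pointwise order.

\begin{Definition}
Let $H$ be a subgroup of $G$, and let $t,t'$ be cycles.
\begin{enumerate}[(i)]
\item $t\sim_H t'$ means that $t=\sum_{h\in F}t_h$ and $t'=\sum_{h\in F}ht_h$, for some finite $F\subseteq H$ and cycles $t_h$.
\item $t\preceq_H t'$ means that $t\sim_H t''$ for some cycle $t''\leq t'$.
\end{enumerate}
We drop the subscript when $H=G$.
\end{Definition}

Both relations are transitive and compatible with addition. The relation $t\preceq t'$ says that there is an injective piecewise translation from $t$ to $t'$, and is the one written $\leq$ in \cite{CHK}. A classical paradoxical decomposition with pieces in $\B$ exists if and only if $2S\preceq S$. The half of Tarski's theorem that survives is the following; see \cite[Proposition 5.4]{HPP} and \cite[Sections 4.1 and 4.2]{CHK}.

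\begin{Fact}\label{fact:HB}
There is no $G$-invariant finitely additive probability measure on $\B$ if and only if there is $n\geq 1$ such that $kS\preceq nS$ for all $k$.
\end{Fact}

\begin{Definition}
An abstract group $G$ has the \emph{Tarski property} if for every $G$-set $S$ and every invariant Boolean algebra $\B$ of subsets of $S$, either $\B$ has an invariant finitely additive probability measure or $2S\preceq S$.
\end{Definition}

Call a group \emph{locally subexponential} if all its finitely generated subgroups have subexponential growth. Virtually nilpotent groups are examples. Our first main result is:

\begin{Theorem}\label{thm:positive}
Suppose that $G$ has a locally subexponential subgroup $H$, and a normal subgroup $N$ with $G/N$ amenable, such that $N$ is a product $H_r\cdots H_1$ of finitely many conjugates of $H$. Then $G$ has the Tarski property.
\end{Theorem}

\begin{Corollary}\label{cor:examples}
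The following groups have the Tarski property.
\begin{enumerate}[(i)]
\item Every algebraic group over an algebraically closed field.
\item Every simple group whose theory is supersimple of finite rank and which has an infinite definable virtually nilpotent subgroup. This includes all infinite simple groups of finite Morley rank.
\item $SL_n(K)$ for any field $K$, $SL_n(\Z)$ for $n\geq 3$, and $SO_3(\R)$.
\end{enumerate}
\end{Corollary}

So whenever one of these groups is definable in a structure, of any kind, it is either definably amenable or has a definable classical paradoxical decomposition. In particular $2G\preceq G$ holds in the example of \cite[Section 3]{CHK}. Outside model theory, every action of one of these groups on a Cantor set either preserves a Borel probability measure or is paradoxical with clopen pieces.

To state the negative result, let $\Typ(G)$ be the monoid of definable cycles on a definable group $G$ modulo $\sim$. Any commutative monoid is preordered by putting $a\leq b$ if $a+c=b$ for some $c$, and in $\Typ(G)$ this preorder is $\preceq$. The monoid $\Typ(G)$ is \emph{conical}, meaning that $a+b=0$ only for $a=b=0$. The class $[G]$ is an \emph{order unit}, meaning that every element is below a multiple of it. An \emph{order embedding} of monoids is an injective homomorphism which also reflects the preorder.

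\begin{Theorem}\label{thm:negative}
Let $M$ be a finitely generated conical commutative monoid with an order unit $u\neq 0$. Then there is a group $G$ definable in a simple theory, and an order embedding $M\to\Typ(G)$ taking $u$ to $[G]$. One can take for $G$ a free group expanded by finitely many unary predicates and constants.
\end{Theorem}

\begin{Corollary}\label{cor:leavitt}
For each $n\geq 1$ there is a group $G$ definable in a simple theory with $(n+1)G\preceq nG$ and $nG\not\preceq(n-1)G$. For $n\geq 2$ this group is not definably amenable and has no definable classical paradoxical decomposition.
\end{Corollary}

Finally, one form of Tarski's theorem needs no hypothesis at all.

\begin{Theorem}\label{thm:powers}
A definable group $G$ fails to be definably amenable if and only if, for some $k$, the group $G^k$ has a classical paradoxical decomposition whose pieces are products of definable subsets of $G$.
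\end{Theorem}

Let us say how this relates to earlier work. The corresponding questions for clopen sets have been studied in topological dynamics. Downarowicz and Zhang \cite{DZ} proved a comparison theorem for all zero-dimensional actions of groups of subexponential growth, and our Lemma \ref{lem:rounding} is a variant of it. For nonamenable groups, Gardella, Geffen, Kranz and Naryshkin \cite{GGKN} proved comparison for minimal amenable actions of a large class of groups. Theorem \ref{thm:positive} has a weaker conclusion than comparison, but assumes nothing about the action. In the negative direction, Ara and Exel \cite{AE} and Wehrung \cite{W2} realized arbitrary finitely generated conical monoids inside clopen type monoids. Those examples do not by themselves give definable groups: once the sets are named, quantifiers and the group operation define many more sets, and these could repair the missing decomposition. To control them we use a generic expansion in the style of \cite{CP} and \cite[Section 3]{CHK}. The particular colouring of \cite{CHK} was carried over to stable groups without the finite cover property by Chernikov \cite[Section 3]{Ch}.

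We do not settle the problem for all groups in supersimple theories; see Section \ref{sec:4}.

Section \ref{sec:2} contains the proofs of Theorem \ref{thm:positive} and Corollary \ref{cor:examples}. Section \ref{sec:3} contains those of Theorem \ref{thm:negative} and Corollary \ref{cor:leavitt}. Theorem \ref{thm:powers} is proved in Section \ref{sec:4}. We write $[n]$ for $\{1,\ldots,n\}$.

\section{Groups for which Tarski's theorem holds}\label{sec:2}

Here is the idea of the proof of Theorem \ref{thm:positive}. Think of a cycle as a pile of tokens on each point of $S$. We are given a way of moving $k$ tokens from each point so that at most $n$ arrive at each point, where $k$ is as large as we like. We would like to divide all the numbers by $k/2$. Division is possible, up to a constant factor, for moves within a locally subexponential subgroup. Bounded generation breaks the given move into $r$ moves of this kind, where $r$ does not depend on $k$.

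At each of these $r$ steps, a pile which goes mostly into large piles can be divided and followed to the next step. A pile which is scattered thinly cannot be followed, but such piles are sparse in the direction of the current subgroup, and we set them aside. As the subgroups are conjugate, all the piles set aside can be translated so as to be sparse in one and the same direction. There is then room for all of them.

Throughout the section $G$, $S$ and $\B$ are fixed.

\subsection{Division along a subgroup of subexponential growth}

The next lemma is essentially due to Downarowicz and Zhang \cite{DZ}. Flipping short augmenting paths in parallel is a standard technique; see \cite{EL}. We include a proof, since we need the statement for cycles, for arbitrary Boolean algebras and for actions which need not be free.

\begin{Lemma}\label{lem:rounding}
Let $H\leq G$ be locally subexponential, and let $t,t'$ be cycles. If $2Qt\preceq_H Qt'$ for some integer $Q\geq 1$, then $t\preceq_H t'$.
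\end{Lemma}

\begin{proof}
Write $2Qt=\sum_{h\in F}w_h$ with $\sum_{h\in F}hw_h\leq Qt'$ and $F\subseteq H$ finite. Let $m\geq 1$ bound the values of $t$ and $t'$, and put $E=F\cup F^{-1}\cup\{1\}$. By subexponential growth, fix $\ell$ with $m|E^{2\ell}|<2^\ell$.

Form a bipartite multigraph. Its left vertices are the pairs $(x,i)$ with $1\leq i\leq t(x)$, and its right vertices are the pairs $(y,j)$ with $1\leq j\leq t'(y)$. For each $h\in F$ there is an edge with label $(i,h,j)$ from $(x,i)$ to $(hx,j)$, whenever both are vertices. An edge is determined by its label and either endpoint. Within distance $2\ell$ of any vertex there are fewer than $2^\ell$ left vertices and fewer than $2^\ell$ right vertices.

Let $L$ be a finite set of left vertices, $X$ its projection to $S$, and $\partial L$ its set of neighbours. Then
\[
2Q|L|\leq\sum_{x\in X}\sum_{h\in F}w_h(x)\leq\sum_{y\in FX}\sum_{h\in F}(hw_h)(y)\leq Q\sum_{y\in FX}t'(y)=Q|\partial L|,
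\]
so $|\partial L|\geq 2|L|$.

Call a matching \emph{measurable} if, for each label $(i,h,j)$, the set of $x$ for which the matching contains the edge with that label at $(x,i)$ belongs to $\B$. A measurable matching covering all left vertices witnesses $t\preceq_H t'$. We obtain one from the empty matching in finitely many rounds.

Suppose a measurable matching is given. A left vertex has \emph{height} $0$ if it is adjacent to an unmatched right vertex. Otherwise its height is the least $k\geq 1$, if any, such that it is adjacent to a right vertex whose partner has height $k-1$.

\begin{Claim*}
Every left vertex has height less than $\ell$.
\end{Claim*}

\noindent\emph{Proof of Claim.} Suppose $v$ does not. Put $L_0=\{v\}$, and let $L_{k+1}$ be the set of partners of the vertices in $\partial L_k$. For $k<\ell$ all vertices of $\partial L_k$ are matched, since otherwise $v$ has height at most $k$. Hence $|L_{k+1}|\geq 2|L_k|$, and $|L_\ell|\geq 2^\ell$. But $L_\ell$ lies within distance $2\ell$ of $v$, a contradiction. This proves the claim.

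\smallskip
Order the labels linearly, and define the \emph{route} of a left vertex $v$ of height $k$ as follows. If $k=0$, take the edge with least label from $v$ to an unmatched vertex, and stop. If $k>0$, take the edge with least label from $v$ to a vertex whose partner has height $k-1$, follow the matching to that partner, and continue with its route. As heights decrease, the route is an alternating path without repetitions. It has fewer than $2\ell$ edges and ends at an unmatched right vertex. Two routes which meet coincide from then on, so routes with different ends are disjoint.

Now consider each right vertex which is the end of the route of some unmatched left vertex. Among those routes, select the one whose sequence of labels is lexicographically least. It is unique, because a path is determined by its end and its labels. The selected routes are pairwise disjoint augmenting paths, and we flip them all. This is one round.

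What happens at $(x,i)$ in this round depends only on which of finitely many fixed members of $\B$ contain the points $gx$, for $g$ in a fixed finite subset of $H$. So the new matching is measurable. Matched vertices stay matched. If $v$ is an unmatched left vertex at the start of the round, then the end of its route becomes matched during the round, and this end is within distance $2\ell$ of $v$. So after $2^\ell$ rounds no left vertex is unmatched.
\end{proof}

The following lemma performs one of the $r$ steps described above. Integer parts of cycles are taken pointwise.

\begin{Lemma}\label{lem:step}
Let $H\leq G$ be locally subexponential, and let $a\sim_H b$ be cycles. Let $Q\geq 1$ and $\kappa\geq 4$ be integers, and put $A=\lfloor a/(2\kappa Q)\rfloor$ and $B=\lfloor b/Q\rfloor$. Then $A=A'+A''$ for some cycles $A',A''$ with
\[
A'\preceq_H B\qquad\text{and}\qquad \kappa QA''\preceq_H QS.
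\]
\end{Lemma}

\begin{proof}
Write $a=\sum_h a_h$ and $b=\sum_h ha_h$. Let $Y=\{y: b(y)\geq Q\}$, and put
\[
a'=\sum_h a_h\cdot 1_{h^{-1}Y},\qquad a''=a-a'.
\]
On $Y$ we have $b<Q(B+1)\leq 2QB$. Therefore
\[
a'\sim_H b\cdot 1_Y\leq 2QB\qquad\text{and}\qquad a''\sim_H b\cdot 1_{S\setminus Y}\leq QS.
\]
Let $X=\{x: 2a'(x)\geq a(x)\}$, and put $A'=A\cdot 1_X$ and $A''=A-A'$. Since $\kappa QA\leq a/2$, we have $\kappa QA'\leq a'$ and $\kappa QA''\leq a''$. The second inequality gives $\kappa QA''\preceq_H QS$. The first gives $4QA'\preceq_H 2QB$, and so $A'\preceq_H B$ by Lemma \ref{lem:rounding}.
\end{proof}

\subsection{Bounded generation and the proof of Theorem \ref{thm:positive}}

\begin{Proposition}\label{prop:division}
Let $H\leq G$ be locally subexponential. Suppose that $N=H_r\cdots H_1$ is a subgroup of $G$, where $H_i=g_iHg_i^{-1}$ with $g_i\in G$. Let $t$ be a cycle and $n\geq 1$. If
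\[
(8r)^r(n+1)\,t\preceq_N nS,
\]
then $t\preceq S$.
\end{Proposition}

\begin{proof}
For $0\leq i\leq r$ put $Q_i=(8r)^{r-i}(n+1)$. By assumption $Q_0t=\sum_g c_g$ and $\sum_g gc_g\leq nS$, where $g$ ranges over a finite subset of $N$. Write each such $g$ as $h_{g,r}\cdots h_{g,1}$ with $h_{g,i}\in H_i$, and put
\[
a_i=\sum_g h_{g,i}\cdots h_{g,1}\,c_g,\qquad A_i=\lfloor a_i/Q_i\rfloor .
\]
Then $a_{i-1}\sim_{H_i}a_i$ for $i\in[r]$. Also $A_0=t$, and $A_r=0$ because $a_r\leq nS$ and $Q_r=n+1$.

Apply Lemma \ref{lem:step} to $a_{i-1}\sim_{H_i}a_i$, with $Q=Q_i$ and $\kappa=4r$. We get $A_{i-1}=A_i'+A_i''$ with
\[
A_i'\preceq A_i\qquad\text{and}\qquad 4rQ_iA_i''\preceq_{H_i}Q_iS .
\]
By the first relation and induction, $t\preceq A_1''+\cdots+A_r''$. Multiplying the second relation by the integer $Q_0/Q_i$ and translating by $g_i^{-1}$, which fixes constant cycles, we obtain
\[
4rQ_0\cdot g_i^{-1}A_i''\preceq_H Q_0S .
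\]
Let $D=\sum_i g_i^{-1}A_i''$. Summing over $i$ gives $4rQ_0D\preceq_H rQ_0S$, so $D\preceq_H S$ by Lemma \ref{lem:rounding}. Hence $t\preceq\sum_iA_i''\sim D\preceq S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:positive}]
Suppose that $\B$ has no $G$-invariant finitely additive probability measure. Then it has no $N$-invariant one either. For if $\mu$ were $N$-invariant, then $gN\mapsto\mu(g^{-1}X)$ would be a well-defined bounded function on $G/N$ for each $X\in\B$, and its average under a left invariant mean would define a $G$-invariant measure.

By Fact \ref{fact:HB} applied to $N$, there is $n$ with $kS\preceq_N nS$ for all $k$. Proposition \ref{prop:division} with $t=2S$ gives $2S\preceq S$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:examples}]
(i) The derived subgroup $D$ of the identity component of $G$ is a connected affine algebraic group, normal in $G$. Let $H$ be a maximal torus of $D$, and let $N$ be the subgroup generated by its conjugates in $D$. As these are all the maximal tori of $D$, the subgroup $N$ is normal in $G$. A subgroup generated by closed connected subgroups is closed and is a product of finitely many of them \cite[Proposition 2.2]{Bo}. Maximal tori map onto maximal tori, so $D/N$ has no nontrivial torus and is therefore unipotent. Thus $G/N$ is virtually solvable, hence amenable.

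(ii) We use the indecomposability theorem for groups of finite $SU$-rank, due to Wagner, in the following form (see \cite[Section 2]{EJMR}). Given a conjugation invariant family of definable subsets $X_i$, there is a definable normal subgroup $N$ which is contained in a finite product of sets $X_i^{\pm1}$, and such that each $X_i$ meets only finitely many cosets of $N$. Apply this to the conjugates of the given infinite subgroup $H$. Then $N$ is infinite, so $N=G$. An infinite group of finite Morley rank has finite $SU$-rank and, by Reineke's theorem, an infinite definable abelian subgroup; see \cite{BN}.

(iii) The elementary subgroups of $SL_n$ are abelian, and are conjugate under signed permutation matrices. Every element is a product of boundedly many elementary matrices: over a field by Gaussian elimination, and over $\Z$ for $n\geq 3$ by \cite{CK}. Repeating a list of all the elementary subgroups sufficiently often gives the required product. Finally, Euler angles express $SO_3(\R)$ as a product of three conjugates of $SO_2(\R)$.
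\end{proof}

\section{Simple theories in which Tarski's theorem fails}\label{sec:3}

We now prove Theorem \ref{thm:negative}, so $M$ and $u$ are fixed as in its statement. There are two things to arrange: the relations of $M$ must hold between definable cycles, and no other relations may appear.

We first realize $M$ by clopen subsets of a compact space $Y$ on which a group $\Gamma$ acts. Finitely many equations $\gamma U=V$ between clopen sets account for the relations of $M$. We copy these onto a free group by means of a colouring, which for each equation matches a copy of $U$ with a copy of $V$. Each point has three possible partners, and this freedom makes the generic colouring simple. To exclude further relations, we construct an equivariant continuous map from $Y$ to the space of $1$-types. It pulls any definable equidecomposition back to a clopen one. The existence of this map is what is special to the free group.

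\subsection{Realizing the monoid by clopen sets}

The material of this subsection is due to Wehrung \cite{W1,W2}, building on Dobbertin \cite{Do}; see also \cite{AE}. We give short proofs of exactly what we need. A commutative monoid has \emph{refinement} if whenever $a_1+a_2=b_1+b_2$, there is a $2\times2$ matrix over the monoid with row sums $a_1,a_2$ and column sums $b_1,b_2$. The same then holds for longer sums, by induction.

\begin{Lemma}\label{lem:refinement}
$M$ has an order embedding into a countable conical monoid $M'$ with refinement, in which $u=w+w$ for some $w$.
\end{Lemma}

\begin{proof}
First pass to the set of formal expressions $a$ and $a+w$, for $a\in M$, added according to the rule $w+w=u$. This is a conical monoid since $u\neq0$, and $M$ is order embedded in it, by parity.

It now suffices to add one refinement matrix to a countable conical monoid $K$, since we can then iterate and take a union. Let $a_1+a_2=b_1+b_2$ in $K$. If one of the four terms is zero then a refinement already exists, so assume that none is. Let $K'$ be the quotient of $K\oplus\N^{2\times2}$ by the congruence $\approx$ generated by identifying the matrix with ones in row $i$ (and zeros elsewhere) with $a_i$, and the matrix with ones in column $j$ with $b_j$. The four matrix units give a refinement in $K'$.

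Call $(x,v)\in K\oplus\N^{2\times2}$ \emph{balanced} if $v_{11}+v_{22}=v_{12}+v_{21}$. In that case $v_{ij}=p_i+q_j$ for some $p_i,q_j\in\N$. For example, if $v_{11}$ is a least entry, take $p_1=0$, $p_2=v_{21}-v_{11}$ and $q_j=v_{1j}$. Put
\[
\val(x,v)=x+p_1a_1+p_2a_2+q_1b_1+q_2b_2\in K .
\]
Any two choices of $(p,q)$ differ by adding a constant to the $p_i$ and subtracting it from the $q_j$. So $\val$ is well defined, because $a_1+a_2=b_1+b_2$, and it is additive on balanced elements.

Replacing $z+(\text{row }i)$ by $z+a_i$, or $z+(\text{column }j)$ by $z+b_j$, does not change $v_{11}+v_{22}-v_{12}-v_{21}$. If the element is balanced then so is $z$, and the value does not change either. Thus $\approx$ preserves being balanced, and preserves values. It follows that $K$ embeds in $K'$. If $x+z\approx y$ with $x,y\in K$, then $z$ is balanced and $x+\val(z)=y$, so the preorder is reflected. Finally, an element equivalent to $0$ is balanced of value $0$. As $K$ is conical and the $a_i,b_j$ are nonzero, such an element is $(0,0)$. So $K'$ is conical.
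\end{proof}

\begin{Lemma}\label{lem:flow}
There are a compact totally disconnected space $Y$, a group $\Gamma$ of homeomorphisms of $Y$, and a $\Gamma$-invariant finitely additive map $m$ from the clopen subsets of $Y$ to $M'$, such that, after extending $m$ additively to clopen cycles:
\begin{enumerate}[(i)]
\item $m(Y)=u$, and every element of $M$ is $m(t)$ for some clopen cycle $t$;
\item if $m(t)=m(t')$, then $t\sim_\Gamma t'$.
\end{enumerate}
\end{Lemma}

\begin{proof}
We build a countable Boolean algebra $B$ and a finitely additive $m:B\to M'$ with $m(1)=u$, such that $m(b)=0$ only for $b=0$, and:
\begin{enumerate}
\item[$(*)$] if $m(b)=x+y$, then $b$ is a disjoint union of elements of measures $x$ and $y$.
\end{enumerate}
Take the union of a chain of finite algebras, starting with $\{0,1\}$ and dealing with one triple $(b,x,y)$ at a time. Let $b_1,\ldots,b_k$ be the current atoms below $b$. By refinement, $m(b_i)=x_i+y_i$ with $\sum x_i=x$ and $\sum y_i=y$. Split $b_i$ into new atoms of measures $x_i$ and $y_i$ if both are nonzero, and otherwise leave it alone. Conicality ensures that nonzero elements have nonzero measure.

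Let $Y$ be the Stone space of $B$, and $\Gamma$ the group of $m$-preserving automorphisms of $B$. If $m(b)=m(b')$, then a back-and-forth argument using $(*)$ gives an $m$-preserving isomorphism between the algebras below $b$ and below $b'$. If moreover $b$ and $b'$ are disjoint, then this isomorphism, its inverse and the identity combine to an element of $\Gamma$ exchanging $b$ and $b'$.

For (i), let $x\in M$ and choose $y,n$ with $x+y=nu$. By refinement $x=\sum_{i\leq n}x_i$ with each $x_i\leq u$. By $(*)$ each $x_i$ is the measure of a clopen set.

For (ii), partition $Y$ into clopen sets $Y_0,Y_1$ of measure $w$. Some element of $\Gamma$ exchanges them. So up to $\sim_\Gamma$ we may assume that $t=\sum_ib_i$ with $b_i\subseteq Y_0$, and $t'=\sum_jb'_j$ with $b_j'\subseteq Y_1$. By refinement and $(*)$, there are partitions $b_i=\bigsqcup_jb_{ij}$ and $b'_j=\bigsqcup_ib'_{ij}$ with $m(b_{ij})=m(b'_{ij})$. The sets $b_{ij}$ and $b'_{ij}$ are disjoint, so an element of $\Gamma$ takes one to the other.
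\end{proof}

By R\'edei's theorem $M$ is finitely presented. Fix a finite presentation with generators $x_1=u,x_2,\ldots,x_d$, and clopen cycles $t_1=Y,t_2,\ldots,t_d$ with $m(t_i)=x_i$. By Lemma \ref{lem:flow}(ii), each defining relation of $M$ holds among the $t_i$ up to $\sim_\Gamma$. Fix witnesses for this, written as sums of nonempty clopen sets together with the elements of $\Gamma$ that move them. We obtain a finite algebra $B_0$ of clopen sets containing the level sets of the $t_i$, and a finite list
\[
(U_r,V_r,\gamma_r),\quad r\in[R],\qquad\text{with }\emptyset\neq U_r\in B_0\text{ and } V_r=\gamma_rU_r\in B_0,
\]
which has the following property.

\begin{enumerate}
\item[$(\dagger)$] Let $G$ be a definable group, and $\iota$ a Boolean homomorphism from $B_0$ to the definable subsets of $G$, extended additively to cycles. If $\iota U_r\sim\iota V_r$ for all $r$, then $x_i\mapsto[\iota t_i]$ defines a homomorphism $M\to\Typ(G)$ taking $u$ to $[G]$.
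\end{enumerate}

Adding the triple $(Y,Y,1)$ if necessary, we assume $R\geq1$.

\subsection{Colourings of free actions}

Let $F$ be the free group on generators $s_{r,j}$, for $r\in[R]$ and $j\in[3]$, and let $F$ act freely on a set $W$. Joining $x$ to each $s_{r,j}x$ makes every orbit a locally finite tree. We write $B_k(W_0)$ for the set of points within distance $k$ of $W_0\subseteq W$.

\begin{Definition}
A \emph{colour} is a tuple $(P,(o_r)_{r\in[R]},(i_r)_{r\in[R]})$, where $P$ is an atom of $B_0$ and $o_r,i_r\in\{0,1,2,3\}$, subject to:
\[
o_r\neq0\iff P\subseteq U_r,\qquad i_r\neq0\iff P\subseteq V_r.
\]
Suppose that the points of $W_0\subseteq W$ are coloured, and consider the edge from $x$ to $y=s_{r,j}x$. We say that $x$ \emph{claims} this edge if $o_r(x)=j$, and that $y$ claims it if $i_r(y)=j$. The colouring is \emph{good} if each edge inside $W_0$ is claimed by both of its ends or by neither.
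\end{Definition}

The next two lemmas play the role of those in \cite[Section 3.2]{CHK}.

\begin{Lemma}\phantomsection\label{lem:paths}
\begin{enumerate}[(i)]
\item A good colouring of a connected subset of an orbit extends to a good colouring of that orbit. In particular every orbit has a good colouring.
\item Any colours at the two ends of a path of length at least $3$ extend to a good colouring of the path.
\end{enumerate}
\end{Lemma}

\begin{proof}
The edges at a point $x$ fall into groups of three, an outgoing and an incoming group for each $r$. Choosing a colour for $x$ amounts to choosing an atom, and then one edge from each of the groups prescribed by that atom. Let $e\neq e'$ be edges at $x$. As each group has three members, some colour claims neither of them. As $U_r$ and $V_r$ are nonempty, some colour claims $e$ and not $e'$.

For (i), colour outwards one layer at a time. Each new point has exactly one neighbour in the previous layers and none in its own layer, so there is just one edge on which it must agree. For (ii), let the path be $y_0,\ldots,y_l$. Colour $y_1,\ldots,y_{l-2}$ in turn, each agreeing with its predecessor and not claiming the next edge. Then colour $y_{l-1}$ so that it agrees with $y_l$ and does not claim the edge to $y_{l-2}$.
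\end{proof}

\begin{Lemma}\label{lem:local}
Let $W_0\subseteq W$ have at most $n$ elements. If a colouring of $W_0$ extends to a good colouring of $B_{4n}(W_0)$, then it extends to a good colouring of $W$.
\end{Lemma}

\begin{proof}
Orbits can be treated separately, so assume that $W$ is one orbit and $W_0\neq\emptyset$. Let $\Theta$ be the smallest subtree containing $W_0$. Its leaves lie in $W_0$, so it has fewer than $n$ vertices of degree at least $3$. Together with $W_0$, these vertices cut $\Theta$ into fewer than $2n$ segments.

Delete the interior points of all segments of length at least $3$. Each component of what remains has fewer than $4n$ edges. A component which meets $W_0$ is thus contained in $B_{4n}(W_0)$, and we colour it by the given extension. We give the other components any good colourings. There are no edges between distinct components. Now colour the deleted interiors by Lemma \ref{lem:paths}(ii), and extend from $\Theta$ to $W$ by Lemma \ref{lem:paths}(i).
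\end{proof}

Let $\bar a=(a_1,\ldots,a_n)$ be a tuple of colours. By Lemma \ref{lem:local}, whether some good colouring of $W$ gives the points $z_1,\ldots,z_n$ the colours $a_1,\ldots,a_n$ depends only on which equations $fz_i=z_j$ hold, for $f\in F$ of length at most $8n+1$. So it is expressed by a quantifier-free formula $\ext_{\bar a}(z_1,\ldots,z_n)$, the same for all free $F$-sets.

\subsection{The theory $T^*$}

Let $\F$ be a free group with a countably infinite basis containing the $s_{r,j}$. Let $L_0$ be the language of groups with constants for the $s_{r,j}$, and let $T_0$ be the $L_0$-theory of $\F$. The group $F$ acts freely on every model of $T_0$ by left multiplication. We write $\acl_0$ and $\tp_0$ for algebraic closure (in the home sort) and types in the sense of $T_0$, and call a set \emph{closed} if it equals its $\acl_0$. Closed sets are unions of $F$-orbits. We use three theorems about free groups as black boxes.

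\begin{Fact}\phantomsection\label{fact:free}
\begin{enumerate}[(i)]
\item \cite{Se6,KM} A nonabelian free factor of a finitely generated free group is an elementary subgroup. Hence, taking unions of chains, $\F\prec\F*\langle e\rangle$, where $e$ is a new free generator.
\item \cite{Se8} $T_0$ is stable.
\item \cite{Sk} $T_0$ does not have the finite cover property, and so eliminates $\exists^\infty$.
\end{enumerate}
\end{Fact}

By (iii) and \cite[Lemma 2.3]{CP}, for each $L_0$-formula $\psi(\bar x,\bar y)$ there is an $L_0$-formula $\theta_\psi(\bar y)$ which holds of $\bar b$ exactly when $\psi(\bar x,\bar b)$ has a solution, in some elementary extension, with no coordinate in $\acl_0(\bar b)$. When this is so, in any model containing $\bar b$ there are solutions whose coordinates avoid any given finite set.

Let $L$ be $L_0$ with a unary predicate for each colour. We write $c(x)$ for the colour of $x$.

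\begin{Definition}
$T^*$ consists of $T_0$, axioms saying that $c$ is a good colouring, and the sentences
\[
\forall\bar y\,\Big(\theta_{\phi\wedge\ext_{\bar a}}(\bar y)\to\exists\bar x\,\big(\phi(\bar x,\bar y)\wedge\bigwedge_i c(x_i)=a_i\big)\Big),
\]
one for each $L_0$-formula $\phi(\bar x,\bar y)$ and each tuple of colours $\bar a$ of the same length as $\bar x$.
\end{Definition}

It will matter that $T^*$ has a model whose underlying group is $\F$ itself.

\begin{Lemma}\label{lem:standard}
There is a colouring $c_0$ of $\F$ with $(\F,c_0)\models T^*$.
\end{Lemma}

\begin{proof}
We construct $c_0$ as an increasing union of finite colourings, each of which extends to a good colouring of $\F$. Any further point can be added to the domain of such a colouring. So it is enough to show that each of the countably many instances of the axioms can be met.

Let $p$ be the current colouring, with domain of size $k$. Suppose that $\theta_{\phi\wedge\ext_{\bar a}}(\bar b)$ holds in $\F$, with $\bar a$ of length $n$. Choose $\bar z$ in $\F$ satisfying $\phi(\bar z,\bar b)\wedge\ext_{\bar a}(\bar z)$, with all coordinates at distance more than $8(n+k)+1$ from the domain of $p$. The balls of radius $4(n+k)$ around $\bar z$ and around the domain of $p$ are disjoint, and no edge joins them. The first has a good colouring extending $z_i\mapsto a_i$, and the second has one extending $p$. By Lemma \ref{lem:local} we may add $z_i\mapsto a_i$ to $p$.
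\end{proof}

\begin{Lemma}\phantomsection\label{lem:embed}
\begin{enumerate}[(i)]
\item Let $\mathcal N$ be a model of $T_0$ with a good colouring, and let $A\subseteq A'\subseteq\mathcal N$ with $A$ closed. Let $\mathcal M$ be an $|A'|^+$-saturated model of $T^*$. Then every colour preserving $L_0$-elementary map $f:A\to\mathcal M$ extends to such a map on $A'$.
\item A colour preserving $L_0$-elementary map between closed subsets of models of $T^*$ is $L$-elementary.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) Let $\bar z$ be a finite tuple from $A'\setminus A$, with colours $\bar a$, and suppose $\mathcal N\models\phi(\bar z,\bar b)$ with $\phi\in L_0$ and $\bar b$ from $A$. Then $\ext_{\bar a}(\bar z)$ holds, and no coordinate of $\bar z$ is in $\acl_0(\bar b)$. So $\theta_{\phi\wedge\ext_{\bar a}}$ holds of $\bar b$, and hence of $f(\bar b)$. By the axioms, $\phi(\bar x,f(\bar b))$ has a solution in $\mathcal M$ with colours $\bar a$. Saturation finishes the proof.

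(ii) Pass to sufficiently saturated elementary extensions. By (i), the maps in question with small domain have the back-and-forth property.
\end{proof}

\subsection{Simplicity}

Let $\mathfrak C$ be a monster model of the complete theory of $(\F,c_0)$.

\begin{Proposition}\label{prop:simple}
The theory of $(\F,c_0)$ is simple, and its nonforking independence is that of $T_0$.
\end{Proposition}

\begin{proof}
We follow the argument of \cite{CP} and \cite[Section 3.4]{CHK}. In this proof, independence means nonforking independence in $T_0$. By \cite[Theorem 4.2]{KP}, it suffices to check that this is a notion of independence in $\mathfrak C$ satisfying the Independence Theorem over models. Invariance, finite character, local character, symmetry and transitivity are inherited from $T_0$.

For the remaining two properties we use the following observation. Suppose that several closed subsets of a model of $T_0$ carry good colourings which agree on overlaps. As the sets are unions of orbits, Lemma \ref{lem:paths}(i) gives a good colouring of the model extending all of them.

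\emph{Extension.} Let $C\subseteq B$ and $C\subseteq D$ be small closed sets. In a model of $T_0$ containing $B$, take $D'$ realizing $\tp_0(D/C)$ and independent from $B$ over $C$. Copy the colouring of $D$ to $D'$, and keep that of $B$. Since $D'\cap B=C$, the observation applies. By Lemma \ref{lem:embed}(i) we may embed $D'$ in $\mathfrak C$ over $B$, preserving $L_0$-types and colours. By Lemma \ref{lem:embed}(ii) the image realizes $\tp(D/C)$.

\emph{The Independence Theorem.} Let $\mathcal M\prec\mathfrak C$ be small, and let $A,B,D_0,D_1$ be small closed sets containing $\mathcal M$, with $D_0$ and $D_1$ enumerated so that $\tp(D_0/\mathcal M)=\tp(D_1/\mathcal M)$. Assume that each of the pairs $(A,B)$, $(D_0,A)$ and $(D_1,B)$ is independent over $\mathcal M$. In a model of $T_0$ containing $\acl_0(AB)$, take $D$ realizing $\tp_0(D_0/\mathcal M)$ and independent from $AB$ over $\mathcal M$. By stationarity in $T_0$, it realizes both $\tp_0(D_0/A)$ and $\tp_0(D_1/B)$.

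Choose $L_0$-elementary bijections $\acl_0(D_0A)\to\acl_0(DA)$ over $A$ and $\acl_0(D_1B)\to\acl_0(DB)$ over $B$, taking $D_0$ and $D_1$ to $D$, and transport the colourings along them. Keep the given colouring of $\acl_0(AB)$. By independence, the pairwise intersections of these three closed sets are $A$, $B$ and $D$, and the colourings agree there. By the observation and Lemma \ref{lem:embed}(i), the three sets embed in $\mathfrak C$ over $\acl_0(AB)$, preserving $L_0$-types and colours. The image of $D$ is independent from $AB$ over $\mathcal M$, and by Lemma \ref{lem:embed}(ii) it realizes $\tp(D_0/A)\cup\tp(D_1/B)$.
\end{proof}

\subsection{An equivariant family of types and the proof of Theorem \ref{thm:negative}}

Let $G$ be the group $\F$, with its definable sets in the structure $(\F,c_0)$. For $U\in B_0$, let $\iota U$ be the set of $x\in G$ such that the atom in the colour $c_0(x)$ is contained in $U$. This is a Boolean homomorphism. Since $c_0$ is good, $x\mapsto s_{r,o_r(x)}x$ is a bijection from $\iota U_r$ onto $\iota V_r$, with inverse $y\mapsto s_{r,i_r(y)}^{-1}y$. So $\iota U_r\sim\iota V_r$ for every $r$.

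Let $\rho:\F\to\Gamma$ be the homomorphism which takes each $s_{r,j}$ to $\gamma_r$, and the other basis elements to $1$.

\begin{Proposition}\label{prop:pullback}
There is a Boolean homomorphism $\Phi$ from the definable subsets of $G$ to the clopen subsets of $Y$ such that
\[
\Phi(gX)=\rho(g)\Phi(X)\qquad\text{and}\qquad\Phi(\iota U)=U
\]
for all $g\in G$, all definable $X\subseteq G$ and all $U\in B_0$.
\end{Proposition}

\begin{proof}
For $y\in Y$, let $\lambda(y)$ be the colour whose atom contains $y$, and in which all the nonzero entries $o_r,i_r$ equal $1$. The function $\lambda$ is locally constant. Since $y\in U_r$ if and only if $\gamma_ry\in V_r$, for each $y$ the map $a\mapsto\lambda(\rho(a)y)$ is a good colouring of $\F$.

Let $\F'=\F*\langle e\rangle$. Every $z\in\F'\setminus\F$ has a unique normal form
\[
z=a_0e^{\epsilon_1}a_1\cdots e^{\epsilon_k}a_k,
\]
where $k\geq1$, $a_i\in\F$, $\epsilon_i=\pm1$, and $a_i\neq1$ whenever $\epsilon_{i+1}=-\epsilon_i$. For $y\in Y$, extend $c_0$ to a colouring $c_y$ of $\F'$ by
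\[
c_y(z)=\begin{cases}\lambda(\rho(a_0)y)&\text{if }\epsilon_1=1,\\ c_0(a_0)&\text{if }\epsilon_1=-1.\end{cases}
\]
Left multiplication by an element of $\F$ changes only $a_0$, so $c_y$ is good.

By Fact \ref{fact:free}(i), $\F'$ is a model of $T_0$ in which $\F$ is closed. By Lemma \ref{lem:embed}(i) there is a colour preserving $L_0$-elementary embedding of $(\F',c_y)$ into $\mathfrak C$ over $\F$. Its image is closed, so by Lemma \ref{lem:embed}(ii) the type over $\F$ of the image of $e$ does not depend on the embedding. Call this type $p_y$, and put
\[
\Phi(X)=\{y\in Y: X\in p_y\}.
\]
Clearly $\Phi$ preserves Boolean operations. Since $c_y(e)=\lambda(y)$, we have $\Phi(\iota U)=U$.

\emph{$\Phi(X)$ is clopen.} By Lemma \ref{lem:embed}(ii), the theory consisting of $T^*$, the $L_0$-elementary diagram of $\F'$, and the statements $c(z)=c_y(z)$ for $z\in\F'$, is complete. If $X\in p_y$, then by compactness ``$e\in X$'' follows using only finitely many of the last statements. Each $c_y(z)$ is a locally constant function of $y$, so $\Phi(X)$ contains a neighbourhood of $y$. Thus $\Phi(X)$ is open, and so is its complement $\Phi(G\setminus X)$.

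\emph{$\Phi$ is equivariant.} For $g\in\F$, let $\sigma_g$ be the automorphism of $\F'$ which fixes $\F$ pointwise and takes $e$ to $ge$. Apply it to a normal form. A subword $ea_ie^{-1}$ keeps its middle letter $a_i$, and in a subword $e^{-1}a_ie$ the middle letter becomes $g^{-1}a_ig$. So no cancellation occurs, and the signs $\epsilon_i$ are unchanged. The first letter $a_0$ becomes $a_0g$ if $\epsilon_1=1$, and is unchanged if $\epsilon_1=-1$. Therefore
\[
c_y(\sigma_g(z))=c_{\rho(g)y}(z)\qquad\text{for all }z\in\F'.
\]
So $\sigma_g$ is an isomorphism over $\F$ from $(\F',c_{\rho(g)y})$ to $(\F',c_y)$, taking $e$ to $ge$. It follows that $p_{\rho(g)y}=g\cdot p_y$, and so $\Phi(gX)=\rho(g)\Phi(X)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:negative}]
The theory of $(\F,c_0)$ is simple by Proposition \ref{prop:simple}. By $(\dagger)$ there is a homomorphism $j:M\to\Typ(G)$ with $j(x_i)=[\iota t_i]$ and $j(u)=[G]$.

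By Proposition \ref{prop:pullback} and the invariance of $m$, the map $X\mapsto m(\Phi(X))$ is a left invariant finitely additive map from the definable subsets of $G$ to $M'$. So it induces a homomorphism $\pi:\Typ(G)\to M'$. We have $\pi(j(x_i))=m(t_i)=x_i$ for all $i$. Thus $\pi\circ j$ is the inclusion of $M$ in $M'$, which is an order embedding. Hence $j$ is an order embedding.
\end{proof}

The conclusion does not depend on the choice of model. Indeed, an equidecomposition in an elementary extension, between cycles defined over $\F$, involves finitely many formulas and parameters, and so yields one in $(\F,c_0)$.

\begin{proof}[Proof of Corollary \ref{cor:leavitt}]
Take $M=\{0,1,\ldots,n\}$ with addition truncated at $n$, and $u=1$. Here $(n+1)u=nu$, while $nu\not\leq(n-1)u$. The group given by Theorem \ref{thm:negative} is not definably amenable, since $(n+1)G\preceq nG$. If $n\geq2$, then $2G\preceq G$ would imply $nG\preceq(n-1)G$.
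\end{proof}

\begin{Remark}
The other classical laws of equidecomposability fail in the same way. The monoid $\langle u\mid 3u=u\rangle$ gives a group in a simple theory with $G\preceq2G\preceq G$ and $G\not\sim2G$, so the Schr\"oder--Bernstein property fails. The monoid $\langle a,b\mid2a=2b\rangle$, with $u=a+b$, gives definable cycles $t\not\sim t'$ with $2t\sim2t'$, so one cannot divide by two.
\end{Remark}

\section{Cartesian powers and some questions}\label{sec:4}

\subsection{Tarski's theorem for powers}

We return to an arbitrary $G$-set $S$ with an invariant Boolean algebra $\B$. The group $G^k$ acts on $S^k$, preserving the algebra of finite unions of products of members of $\B$. An invariant measure on $\B$ gives an invariant product measure on this algebra, and then $2S^k\preceq S^k$ is impossible. So Theorem \ref{thm:powers} follows from Fact \ref{fact:HB} and the next proposition.

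\begin{Proposition}
If $(n+1)S\preceq nS$, then $2S^k\preceq S^k$ for all sufficiently large $k$.
\end{Proposition}

\begin{proof}
The assumption gives an injection
\[
\varphi:S\times[n+1]\to S\times[n],\qquad\varphi(x,i)=(g(x,i)x,\,j(x,i)),
\]
where for each $i$ the functions $g(\cdot,i)$ and $j(\cdot,i)$ have finite image and level sets in $\B$. The $k$-th power of $\varphi$ sends $(n+1)^k$ tokens from each point of $S^k$, and offers $n^k$ places at each point. We will close all but one of the places at each point, in such a way that each point still gets two of its tokens through.

The \emph{profile} of $y\in S$ is the function $a_y:[n]\to\{0\}\cup[n+1]$ given by $a_y(j)=i$ if $(y,j)=\varphi(x,i)$ for some $x$, and $a_y(j)=0$ if $(y,j)$ is not in the image of $\varphi$. Let $\mathcal A$ be the finite set of possible profiles. To $x\in S$ attach the list
\[
\tau(x)=\big((a_{g(x,i)x},\,j(x,i))\big)_{i\in[n+1]}.
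\]
The $n+1$ pairs in this list are distinct, because the $i$-th pair $(a,j)$ satisfies $a(j)=i$. The maps $y\mapsto a_y$ and $\tau$ have level sets in $\B$. Let $C$ be the number of values of $\tau$.

Choose a function $J:\mathcal A^k\to[n]^k$ uniformly at random. For $\bar x\in S^k$ and $\bar\imath\in[n+1]^k$, taking the $i_l$-th entry of $\tau(x_l)$ for each $l\in[k]$ gives a pair $(\bar a,\bar\jmath)\in\mathcal A^k\times[n]^k$. Say that $\bar\imath$ is \emph{accepted} for $\bar x$ if $J(\bar a)=\bar\jmath$.

Fix $\bar x$. Distinct $\bar\imath$ give distinct pairs. So if $m_{\bar a}$ of them have first component $\bar a$, then the number $Z$ of accepted $\bar\imath$ is a sum, over $\bar a$, of independent Bernoulli variables with means $p_{\bar a}=m_{\bar a}/n^k$. These means add up to $\Lambda=(1+1/n)^k$. Hence
\[
\Pr(Z\leq1)\leq2\,\mathbb E\,2^{-Z}=2\prod_{\bar a}(1-p_{\bar a}/2)\leq2\exp(-\Lambda/2).
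\]
This event depends on $\bar x$ only through $(\tau(x_1),\ldots,\tau(x_k))$, which takes $C^k$ values. For large $k$ we have $2C^k\exp(-\Lambda/2)<1$. So we can fix $J$ such that every $\bar x$ has at least two accepted tuples.

Send the two copies of $\bar x$ to the points $\bar y=(g(x_l,i_l)x_l)_{l\in[k]}$, where $\bar\imath$ runs through the lexicographically first two accepted tuples. This is a piecewise translation whose pieces are products of members of $\B$. It is injective. Indeed $\bar y$ determines its tuple of profiles $\bar a$, hence $\bar\jmath=J(\bar a)$, and then $(x_l,i_l)=\varphi^{-1}(y_l,j_l)$ for every $l$.
\end{proof}

\subsection{What remains open}

The groups of Theorem \ref{thm:negative} have theories which are simple but not supersimple, since the free group is not superstable. By Corollary \ref{cor:examples}, no algebraic group can take the place of the free group there. Our methods do not cover all groups in between.

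\begin{Question}
Let $G$ be definable in a supersimple theory and not definably amenable. Is $2G\preceq G$?
\end{Question}

Even in finite rank there are two difficulties. We need an infinite locally subexponential subgroup to start with, and the proof of Proposition \ref{prop:division} needs the subgroups $H_i$ to be conjugate. If the $H_i$ are locally subexponential but fall into $q$ conjugacy classes, then treating each class separately in that proof gives only $t\preceq qS$.

\begin{Question}
Does every group which is a product of finitely many abelian subgroups have the Tarski property?
\end{Question}

Lastly, Corollary \ref{cor:leavitt} shows that $k=1$ does not always suffice in Theorem \ref{thm:powers}. We do not know whether there is a bound on $k$ that is independent of the group.

\end{document}
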